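\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\id{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\bO{\mathcal{O}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\si{\operatorname{si}}
\def\ci{\operatorname{ci}}
\def\ti{\operatorname{ti}}

\begin{document}

\title[Zeros of the generalised trigonometric integral]{Error bounds and enveloping for the zeros of the\\ generalised trigonometric integral with any real parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes proved that, for $a<1$, the positive zeros of the generalised trigonometric integral $\ti(a,z,\alpha)$ are enveloped by their asymptotic expansion, and he left open the problem of finding error bounds for $a>1$. We give explicit bounds for every $a>1$ and every order of truncation, with the best possible constants when $a\le 2$. We show that the expansion is enveloping at all orders if and only if $a\le 1+4/\pi^2$, and at all sufficiently high orders if and only if $a\ne 2,3,4,\ldots\,$. For large $a$, we determine asymptotically the order at which enveloping sets in: away from the integers it is $\Lambda a+\bO(\sqrt a)$ with $\Lambda=2.2955\ldots\,$. We also confirm two conjectures of Nemes on the coefficients, and show that the modulus function can vanish on the positive real axis.
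\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Let $a$ and $\alpha$ be real, with $0\le\alpha<1$. The generalised trigonometric integral is the combination
\[
\ti(a,z,\alpha)=\ci(a,z)\cos(\pi\alpha)+\si(a,z)\sin(\pi\alpha)
\]
of B\"ohmer's generalised cosine and sine integrals \cite[\S8.21]{DLMF}. It equals $\int_z^\infty t^{a-1}\cos(t-\pi\alpha)\id t$ when $a<1$, and is entire in $a$. Throughout, we write
\[
b=a-1,\qquad q_k=b(b-1)\cdots(b-k+1)=(-1)^k(1-a)_k,
\]
and we leave out the value $a=1$, for which the function is $-\sin(z-\pi\alpha)$. Put
\[
F(\zeta)=\zeta^{-b}\e^{\zeta}\Gamma(a,\zeta),\qquad F_\pm(z)=F\big(z\e^{\mp\frac{\pi}{2}\im}\big),\qquad f(z)=\tfrac12z^b\big(F_+(z)+F_-(z)\big).
\]
Then $f$ and $-f'$ are the auxiliary functions $\operatorname{f}(a,z)$ and $\operatorname{g}(a,z)$ of \cite[\S1]{Nemes2024}, and
\begin{equation}\label{basic}
f\pm\im f'=z^bF_\pm,\qquad f''+f=z^b,\qquad \ti(a,z,\alpha)=D(z,\pi\alpha),
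\end{equation}
where $D(z,w)=f(z)\sin(w-z)-f'(z)\cos(w-z)$.

For a large integer $k$, the zero near $w=\pi(k+\alpha)$ has the asymptotic expansion
\begin{equation}\label{series}
z\sim w+\sum_{n=0}^\infty(-1)^n\frac{\gamma_n}{w^{2n+1}},\qquad \gamma_n=\frac{c_n(1-a)}{2n+1}.
\end{equation}
Here $c_n$ is a polynomial of degree $2n+1$ \cite[Appendix A]{Nemes2024}. In particular,
\begin{equation}\label{cvalues}
c_0(x)=x,\quad c_1(x)=x^3+9x^2+6x,\quad c_2(x)=x^5+\tfrac{80}{3}x^4+160x^3+250x^2+120x.
\end{equation}
We call a pair $(z,w)$ of positive numbers \emph{admissible} if $|z-w|\le\frac\pi2$ and $D(z,w)=0$. Thus each zero is matched with a nearest point $\pi(k+\alpha)$, provided that this point is positive. For $a<1$, this is the indexing used in \cite{Nemes2024}. For $N\ge0$, we set
\[
S_N(w)=w+\sum_{n=0}^{N-1}(-1)^n\frac{\gamma_n}{w^{2n+1}},\qquad R_N=z-S_N(w).
\]
The expansion is said to be \emph{enveloping at order $N$} if $R_NR_{N+1}<0$ for every admissible pair. Equivalently, $R_N$ has the sign of the first neglected term and is smaller in modulus. Let $N_0(a)$ be the least non-negative integer such that the expansion is enveloping at every order $N\ge N_0(a)$, with $N_0(a)=\infty$ if there is no such integer.

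Nemes \cite[Theorem 1.4]{Nemes2024} proved that $N_0(a)=0$ for $a<1$, using a method that he had developed for the cylinder and Airy functions \cite{Nemes2021}. He continued the inverse phase function $z=X(a,w)$ to the half-plane $\Re(w)>0$ and showed that there
\begin{equation}\label{nemes}
|X(a,w)-S_N(w)|\le\frac{\gamma_N\,\ell(w)}{|w|^{2N+1}},\qquad
\ell(w)=\begin{cases}1&\text{if }\;|\arg w|\le\frac\pi4,\\ |\csc(2\arg w)|&\text{if }\;\frac\pi4<|\arg w|<\frac\pi2.\end{cases}
\end{equation}
For $a>1$, he noted that \eqref{series} is still valid, but that the phase function need not be invertible, and he left the question of error bounds open \cite[\S5]{Nemes2024}. Dunster \cite{Dunster2025} subsequently found expansions of a different type for the zeros, valid as $a\to+\infty$ uniformly in the index, with error bounds for the underlying expansions of the incomplete gamma functions. We know of no earlier bounds for the remainder of \eqref{series} that cover the range $a>1$.

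Our main result describes the enveloping property on the whole real $a$-axis.

\begin{theorem}\label{thm1} Let $a\neq1$ be real.
\begin{enumerate}[(i)]
\item $N_0(a)=0$ if and only if $a\le1+4/\pi^2$.
\item $N_0(a)=\infty$ if and only if $a\in\{2,3,4,\ldots\}$.
\item Let $\nu(a)$ be the least positive integer $k$ with $|(1-a)_k|\ge a^k$. As $a\to+\infty$ through arbitrary non-integer values,
\[
N_0(a)=\tfrac12\nu(a)\big(1+\bO(a^{-1/2})\big).
\]
In particular, if $|\sin(\pi a)|\ge\e^{-\sqrt a}$, then $N_0(a)=\Lambda a+\bO(\sqrt a)$, where $\lambda=2\Lambda=4.5911\ldots$ is the root of $(\lambda-1)\log(\lambda-1)=\lambda$.
\end{enumerate}
\end{theorem}

The proofs do not require a globally defined phase function. They rest on the following equation, in which the special function is evaluated at the given point $w$ and not at the unknown zero.

\begin{proposition}\label{prop1} Let $q(w)=w^{-b}f'(w)$. If the segment from $w$ to $w-\theta$ avoids the origin, and all functions are continued along it, then
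\begin{equation}\label{K}
w^{-b}D(w-\theta,w)=K(\theta,w)-q(w),\qquad K(\theta,w)=\int_0^\theta\Big(1-\frac uw\Big)^b\cos u\id u.
\end{equation}
For $|\arg w|\le\frac\pi2$ and $|w|$ large, \eqref{K} has exactly one zero $\theta=w-X(a,w)$ with $|\Re(\theta)|\le\frac\pi2$ and $|\Im(\theta)|\le2$. The function $X(a,w)$ is holomorphic and has the expansion \eqref{series} in this closed sector.
\end{proposition}

From now on we abbreviate $X(a,w)$ to $X(w)$. For $1<a\le2$, we obtain optimal bounds and an exact test for enveloping at each order.

\begin{theorem}\label{thm2} Let $1<a\le2$ and $w_0=\frac\pi2(a-1)$. The function $X$ extends analytically to the half-plane $\Re(w)>0$ cut along $(0,w_0]$, and the admissible pairs are $(X(w),w)$ with $w>w_0$. There is a positive measure $\mu$ on $(-\infty,w_0^2]$, with moments $(-1)^{n+1}\gamma_n$, such that
\begin{equation}\label{stieltjes}
X(w)-S_N(w)=-\frac{1}{w^{2N+1}}\int\frac{\tau^N}{1-\tau/w^2}\id\mu(\tau)
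\end{equation}
for all $N\ge0$. Moreover, the following statements hold.
\begin{enumerate}[(i)]
\item For every admissible pair,
\[
|R_N|\le\frac{\max\big(|\gamma_N|,\,w_0^{2N+1}|S_N(w_0)|\big)}{w^{2N+1}},
\]
and the numerator cannot be replaced by a smaller constant.
\item If $N$ is even, then $R_N<0$ for every admissible pair.
\item If $N$ is odd, then enveloping at order $N-1$, enveloping at order $N$, and the inequality $S_N(w_0)\le0$ are equivalent.
\end{enumerate}
\end{theorem}

The remaining values of $a$ are covered by the next theorem.

\begin{theorem}\label{thm3} Let $a\ge2$, $\rho=a+3\sqrt a$ and $N\ge0$.
\begin{enumerate}[(i)]
\item The function $X$ extends analytically to the region $\Re(w)>0$, $|w|>\rho$, where
\[
|X(w)-S_N(w)|\le\frac{1}{|w|^{2N+1}}\left(\big(|\gamma_N|+2\rho^{2N+1}\big)\ell(w)+\frac{2\rho^{2N+1}}{1-\rho^2/|w|^2}\right).
\]
\item For every admissible pair, with no restriction on the size of $w$,
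\[
|R_N|\le\frac{|\gamma_N|+(6N+8)\rho^{2N+1}}{w^{2N+1}}.
\]
\item The expansion is enveloping at each order $N\ge1$ for which
\begin{equation}\label{criterion}
|(1-a)_{2N-1}|\ge100(N+2)\sqrt a\,\rho^{2N-1}.
\end{equation}
\end{enumerate}
\end{theorem}

When $a$ is not an integer, the proof shows that $|\gamma_N|$ grows factorially. The terms containing $\rho$ are then negligible for large $N$, and the bound (i) is asymptotic to \eqref{nemes} with $|\gamma_N|$ in place of $\gamma_N$.

If $R_NR_{N+1}<0$ and $R_{N+1}R_{N+2}<0$ for even one pair $(z,w)$, then $\gamma_N\gamma_{N+1}>0$. Hence
\begin{equation}\label{obstruction}
\text{the numbers $c_n(1-a)$ with $n\ge N_0(a)$ are all positive or all negative.}
\end{equation}
For $a\ge2$, the lower bounds for $N_0(a)$ in Theorem \ref{thm1} come from \eqref{obstruction} and the following result. They therefore do not depend on how the zeros are indexed.

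\begin{theorem}\label{thm4} The coefficients have the following properties.
\begin{enumerate}[(i)]
\item If $a\ge2$, then the sequence $c_n(1-a)$ takes both signs.
\item If $a\ge2$ is an integer, then it is neither eventually positive nor eventually negative.
\item There are absolute positive constants $C_1$, $C_2$, $b_0$ with the following property. If $b\ge b_0$ is not an integer, and $M\ge4b$ is an integer with $|q_M|\le b^M\e^{-C_1M/\sqrt b}$, then $c_n(1-a)$ takes both signs in the range $M-C_2\sqrt b\le2n+1\le M$.
\end{enumerate}
\end{theorem}

Proposition \ref{prop1} and Theorem \ref{thm2} are proved in Section \ref{sec2}, and Theorems \ref{thm3} and \ref{thm4} in Sections \ref{sec3} and \ref{sec4}. Theorem \ref{thm1} is deduced in Section \ref{sec5}. Section \ref{sec6} treats the vanishing of the modulus function and lists what remains open. Appendix \ref{appendix} proves the two positivity conjectures of \cite{Nemes2024}.

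\section{Proof of Proposition \ref{prop1} and Theorem \ref{thm2}}\label{sec2}

We first collect some properties of $F$. It has the expansion $F(\zeta)\sim\sum_{k\ge0}q_k\zeta^{-k}$ in $|\arg\zeta|\le\pi$ \cite[\S8.11(i)]{DLMF}. For $b>0$, the integral defining $\Gamma(a,\zeta)$ and the connection formula \cite[\S8.2(ii)]{DLMF} give
\begin{gather}
F(\zeta)=\int_0^{+\infty}\e^{-t}(1+t/\zeta)^b\id t,\qquad|\arg\zeta|\le\pi,\label{Fint}\\
\big|F(\zeta\e^{\pm2\pi\im})-F(\zeta)\big|\le2\Gamma(a)|\zeta|^{-b}\e^{\Re(\zeta)}.\label{connection}
\end{gather}
By \eqref{Fint}, $\Im F(s\e^{\pi\im})=-\sin(\pi b)\Gamma(a)s^{-b}\e^{-s}$ for $s>0$. Since $q=(F_+-F_-)/(2\im)$, it follows that
\begin{equation}\label{Req}
\Re q(\im s)=-\frac{\pi}{2\Gamma(-b)}s^{-b}\e^{-s}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop1}]
By \eqref{basic}, $\partial D/\partial z=-z^b\cos(w-z)$, and $D(w,w)=-f'(w)$. Integration gives \eqref{K}. For bounded $\theta$ and small $1/w$, the function $K$ is analytic in $(\theta,1/w)$, and it reduces to $\sin\theta$ at $1/w=0$. Also,
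\[
q(w)\sim\sum_{n=0}^\infty(-1)^n\frac{q_{2n+1}}{w^{2n+1}},\qquad|\arg w|\le\tfrac\pi2.
\]
Rouch\'e's theorem gives the unique zero. By the implicit function theorem, it is an analytic function of $(q(w),1/w)$ near $(0,0)$. Hence it has an asymptotic power series, namely the formal solution of $K=q$ without constant term. The coefficients of this solution are polynomials in $a$. They agree with those in \eqref{series} for $a<1$, and so for all $a$.
\end{proof}

In the rest of this section, $0<b\le1$, and $Q$ denotes the open first quadrant. By \eqref{basic} and \eqref{Fint}, $f(0)\pm\im f'(0)=\Gamma(a)\e^{\pm\im w_0}$, and therefore
\begin{equation}\label{fvolterra}
f(z)=\Gamma(a)\cos(z-w_0)+\int_0^zt^b\sin(z-t)\id t.
\end{equation}

\begin{lemma}\label{lemma1} The function $f$ maps the upper half-plane into itself. In $Q$, we have $\Im q<0$ and $\Re(f'/f)>0$. On the positive real axis, $f$ and $f'$ are positive.
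\end{lemma}

\begin{proof} If $b=1$, then $f(z)=z$ and the claims are clear. Let $b<1$. For $r>0$, \eqref{fvolterra} and an integration by parts give
\[
\Im f(r\e^{\pi\im})=b\sin(\pi b)\int_0^rt^{b-1}(1-\cos(r-t))\id t>0.
\]
On $[0,+\infty)$, $\Im f=0$. By \eqref{Fint} and \eqref{connection}, $f(z)=\bO(|z|^b)=o(|z|)$ as $z\to\infty$ in $0\le\arg z\le\pi$. The first claim follows from the Phragm\'en--Lindel\"of principle.

Put $p(z)=z^{-b}f(z)$. For $\Re(z)>0$, the remainder formulae in \cite[Proposition 1.1 and \S2]{Nemes2024}, with $N=1$ for $\operatorname{f}$ and $N=0$ for $\operatorname{g}$, read
\[
p(z)=1+\frac{b}{\Gamma(1-b)}\int_0^{+\infty}\frac{s^{1-b}\e^{-s}}{z^2+s^2}\id s,\qquad
q(z)=\frac{b}{\Gamma(1-b)}\int_0^{+\infty}\frac{z\,s^{-b}\e^{-s}}{z^2+s^2}\id s.
\]
These prove the last claim. Now let $z\in Q$. Then $\Im p(z)<0$, while $\arg f(z)-b\arg z$ lies in $(-\frac\pi2,\pi)$. Hence $p(z)$ lies in the open fourth quadrant. So does $\arctan(s/z)$ for $s>0$, and therefore so does
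\[
q(z)=\frac{b}{\Gamma(1-b)}\int_0^{+\infty}\arctan\Big(\frac sz\Big)\Big(1+\frac bs\Big)s^{-b}\e^{-s}\id s.
\]
Consequently, $f'/f=q/p$ has positive real part.
\end{proof}

\begin{lemma}\label{lemma2} The function $\theta(w)=w-X(w)$ extends analytically to $Q$, where $\Re\theta>0$ and $\Im\theta<0$.
\end{lemma}

\begin{proof} Fix $w\in Q$ and let $\mathcal R$ be the rectangle $|\Re(\theta)|\le\frac\pi2$, $-2\le\Im(\theta)\le0$. We show that $D(w-\theta,w)\neq0$ on the boundary of $\mathcal R$.

For real $u$, the imaginary part of $(1-u/w)^b$ has the sign of $u$. On the upper side of $\mathcal R$ we therefore have $\Im K(\theta,w)\ge0>\Im q(w)$, and \eqref{K} excludes a zero.

Suppose that $\theta\in\mathcal R$ is a zero with $\eta=-\Im(\theta)>0$, and put $z=w-\theta$. Then $\Im(z)>\eta$ and $f(z)\ne0$, so $\tan\theta=f'(z)/f(z)$. By Lemma \ref{lemma1} and the Schwarz--Pick inequality, $|f'(z)|\le\Im f(z)/\Im(z)$. Hence $|\tan\theta|<1/\eta$. But $|\tan\theta|=\coth\eta>1/\eta$ on the vertical sides, and $|\tan\theta|\ge\tanh2>\frac12$ on the lower side. So these sides contain no zero either.

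By the argument principle, the number of zeros in $\mathcal R$ does not depend on $w\in Q$. If $|w|$ is large and $\arg w$ is near $\frac\pi4$, then the zero in Proposition \ref{prop1} is asymptotic to $b/w$ and lies in $\mathcal R$. The number is thus $1$, and this simple zero provides the continuation. Finally, if $\Re\theta\le0$, then $z\in Q$ and $\Re(f'(z)/f(z))=\Re\tan\theta\le0$, contrary to Lemma \ref{lemma1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $f>0$ on the positive axis, $(z,w)$ is admissible exactly when
\[
w=\Phi(z):=z+\arctan\frac{f'(z)}{f(z)}.
\]
We have $\Phi'=z^bf/(f^2+f'^2)>0$, $\Phi(0^+)=w_0$ and $\Phi'(0^+)=0$. Thus $\Phi^{-1}$ is real analytic on $(w_0,+\infty)$, and it equals $X$ for large $w$. By the identity theorem, the function in Lemma \ref{lemma2} continues across $(w_0,+\infty)$ with real values, and $X(w_0^+)=0$, $X'(w_0^+)=+\infty$.

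We use the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Akhiezer1965}. It states that a holomorphic self-map $P$ of the upper half-plane, with $P(\lambda)\sim-\sum_{n\ge0}s_n\lambda^{-n-1}$ as $\lambda\to+\im\infty$ and real $s_n$, has the form $\int(\tau-\lambda)^{-1}\id\mu(\tau)$ for a positive measure $\mu$ with moments $s_n$. By Lemma \ref{lemma2}, it applies to $P(w^2)=-\theta(w)/w$, $w\in Q$, with $s_n=(-1)^{n+1}\gamma_n$. The Stieltjes inversion formula shows that $\mu$ vanishes on $(w_0^2,+\infty)$. This gives the analytic continuation and \eqref{stieltjes} for $N=0$. The general case follows from the finite geometric series. Since $X'(w_0^+)=+\infty$, the measure is not concentrated at the origin.

For $0\le v<w_0^{-2}$, put
\[
h_N(v)=\int\frac{\tau^N}{1-\tau v}\id\mu(\tau),
\]
so that $R_N=-w^{-2N-1}h_N(w^{-2})$. The limits of $h_N$ at the two endpoints are $(-1)^{N+1}\gamma_N$ and $w_0^{2N+1}S_N(w_0)$. For even $N$, the function $h_N$ is positive and convex. For odd $N$, it is strictly increasing. In both cases, $\sup|h_N|$ is the larger of the moduli of the two limits. This proves (i) and (ii).

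Let $N$ be odd. By (ii), enveloping at either of the orders $N-1$ and $N$ means that $h_N<0$ on $(0,w_0^{-2})$. As $h_N$ is strictly increasing, this is equivalent to $S_N(w_0)\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec3}

In this section, $b\ge1$. We set $r=b+2\sqrt b$ and
\[
\Omega=\{w:\Re(w)\ge0,\ |w|\ge\rho\},\qquad\Omega'=\{z:\Re(z)\ge-\sqrt b,\ |z|\ge r\}.
\]
The closed disc of radius $\sqrt b$ about any point of $\Omega$ lies in $\Omega'$. We need three lemmas.

\begin{lemma}\label{lemma3} In $\Omega'$, we have $(1\mp\im b/z)F_\pm(z)=1+\varepsilon_\pm(z)$ with $|\varepsilon_\pm(z)|<\frac14$.
\end{lemma}

\begin{proof} Let $\zeta=z\e^{\mp\frac\pi2\im}$. If $|\arg\zeta|\le\pi$, an integration by parts in \eqref{Fint} gives
\[
\Big(1-\frac b\zeta\Big)F(\zeta)-1=-\frac{b}{\zeta^2}\int_0^{+\infty}t\e^{-t}(1+t/\zeta)^{b-1}\id t.
\]
Since $|1+t/\zeta|\le\e^{t/|\zeta|}$, the modulus is at most $b/(|\zeta|-b+1)^2\le b/(2\sqrt b+1)^2$.

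If $|\arg\zeta|>\pi$, then $-\Re(\zeta)\ge\sqrt{r^2-b}\ge\sqrt8$. We have $\Gamma(a)\le b^b$ and $(r/b)^b\ge1+2\sqrt b$. By \eqref{connection}, the previous bound must therefore be increased by at most
\[
4\Gamma(a)r^{-b}\e^{-\sqrt8}<\frac{1}{4(2\sqrt b+1)}.
\]
The total is at most $(4b+2\sqrt b+1)/(4(2\sqrt b+1)^2)<\frac14$.
\end{proof}

Using principal branches, we define in $\Omega'$
\[
\vartheta(z)=\arctan\frac bz+\frac{\log(1+\varepsilon_+(z))-\log(1+\varepsilon_-(z))}{2\im}.
\]
Then $\e^{2\im\vartheta}=F_+/F_-$, so by \eqref{basic}, $D(z,w)=0$ if and only if $w-z-\vartheta(z)\in\pi\mathbb Z$. We also have
\begin{equation}\label{varthetabounds}
\Big|\vartheta(z)-\arctan\frac bz\Big|\le\log\frac43,\qquad\Big|\frac{\d}{\d z}\arctan\frac bz\Big|\le\frac{b}{r^2-b^2}=\frac{1}{4(1+\sqrt b)},
\end{equation}
and
\[
|\vartheta(z)|\le L:=\operatorname{artanh}\frac br+\log\frac43=\frac12\log(1+\sqrt b)+\log\frac43<\sqrt b.
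\]

\begin{lemma}\label{lemma4} The function $X$ extends analytically to $\Omega$, where $w-X(w)=\vartheta(X(w))$. Every admissible pair with $w\ge\rho$ satisfies $z=X(w)$. The mean value of $|X(w)-w|$ on the semicircle $|w|=\rho$, $\Re(w)\ge0$, is less than $2$.
\end{lemma}

\begin{proof} For $w\in\Omega$, Rouch\'e's theorem shows that $z+\vartheta(z)=w$ has exactly one root in $|z-w|<\sqrt b$. This root is simple, and hence analytic in $w$. It equals $X(w)$ for large $|w|$, since $\vartheta(z)\to0$ as $z\to\infty$.

If $(z,w)$ is admissible and $w\ge\rho$, then $z\ge\rho-\frac\pi2\ge r$, and $|\vartheta(z)|\le\frac\pi4+\log\frac43<\frac\pi2$. Thus $w-z=\vartheta(z)$. It follows that $|w-z|<\sqrt b$ and $z=X(w)$.

By \eqref{varthetabounds}, $|X(w)-w|\le|\arctan(b/w)|+\frac14+\log\frac43$. As the arctangent is odd, Parseval's identity bounds the mean square of $|\arctan(b/w)|$ on the semicircle by $\sum_{n\ge0}(2n+1)^{-2}=\pi^2/8$. Finally, $\pi/\sqrt8+\frac14+\log\frac43<2$.
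\end{proof}

Let $\sigma$ be the sign of $\Gamma(-b)$. For integer $b$, we take $\sigma=1$ and $1/\Gamma(-b)=0$.

\begin{lemma}\label{lemma5} For $s\ge\rho$, the function $\psi(s)=\frac2\pi\sigma\Re X(\im s)$ satisfies
\[
\frac{s^{-b}\e^{-s}}{4\sqrt b\,|\Gamma(-b)|}\le\psi(s)\le\frac{2}{3\pi}.
\]
\end{lemma}

\begin{proof} Write $\theta=\im s-X(\im s)=\xi-\im\eta$ and $y=s+\eta$, so that $X(\im s)=-\xi+\im y$ and $y\ge r$. Since $\arctan(b/(\im y))$ is purely imaginary, \eqref{varthetabounds} gives $|\xi|\le\frac18|\xi|+\log\frac43$. Thus $|\xi|<\frac13$, which is the upper bound.

In the equation $K(\theta,\im s)=q(\im s)$, we integrate from $0$ to $-\im\eta$ and then horizontally. The first segment makes a purely imaginary contribution, so
\[
\Re q(\im s)=\int_0^\xi\Re\left(\Big(\frac{y+\im t}{s}\Big)^b\cos(t-\im\eta)\right)\d t.
\]
The product in parentheses has argument at most $b|t|/y+|t|<\frac23$ in absolute value. It is non-zero, and its modulus is at most $\e^{2L}=\frac{16}9(1+\sqrt b)<4\sqrt b$. Hence $\Re q(\im s)=J\xi$ with $0<J<4\sqrt b$. The lower bound now follows from \eqref{Req}.
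\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We adapt the Cauchy integral argument of \cite{Nemes2021,Nemes2024}, with a half-disc removed from the domain. Let $w$ be an interior point of $\Omega$. Since $X(t)-t=\bO(1/t)$, we may integrate this function against $(t-w)^{-1}-(t+w)^{-1}$ over $\partial\Omega$. Using $X(\bar t)=\overline{X(t)}$, we find
\begin{equation}\label{cauchy}
X(w)-w=\sigma\int_\rho^{+\infty}\frac{w\,\psi(s)}{w^2+s^2}\id s+\frac1{\pi\im}\int_{\mathcal C}\frac{w\,(X(t)-t)}{w^2-t^2}\id t,
\end{equation}
where $\mathcal C$ is the semicircle from $-\im\rho$ to $\im\rho$. By Lemma \ref{lemma4}, the last term equals $\sum_{n\ge0}(-1)^nB_nw^{-2n-1}$ with $|B_n|\le2\rho^{2n+1}$. All terms of \eqref{series} are imaginary on the imaginary axis, so $\psi$ decays faster than any power. We may thus define
\[
A_n=\int_\rho^{+\infty}s^{2n}\psi(s)\id s,\qquad I_N=\int_\rho^{+\infty}\frac{s^{2N}\psi(s)}{1+s^2/w^2}\id s.
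\]
For all $w$ with $\Re(w)>0$,
\begin{equation}\label{geom}
\int_\rho^{+\infty}\frac{w\,\psi(s)}{w^2+s^2}\id s=\sum_{n=0}^{N-1}(-1)^n\frac{A_n}{w^{2n+1}}+(-1)^N\frac{I_N}{w^{2N+1}}.
\end{equation}
Comparing \eqref{cauchy} with \eqref{series} gives $\gamma_n=\sigma A_n+B_n$. In particular, $A_n\le|\gamma_n|+2\rho^{2n+1}$.

For an admissible pair, or for $z=X(w)$ with $w$ inside $\Omega$, define $E_N$ by
\begin{equation}\label{Edef}
(-1)^Nw^{2N+1}(z-S_N(w))=\sigma I_N+E_N.
\end{equation}
In the second case, \eqref{cauchy} shows that
\begin{equation}\label{Elarge}
|E_N|\le\sum_{n\ge N}|B_n||w|^{2N-2n}\le\frac{2\rho^{2N+1}}{1-\rho^2/|w|^2}.
\end{equation}
Since $|1+s^2/w^2|\ge1/\ell(w)$, this proves (i).

Now let $(z,w)$ be admissible and put $x=w/\rho$. We claim that
\begin{equation}\label{Eall}
|E_0|\le6\rho,\qquad|E_N|\le6(N+1)\rho^{2N+1}\min(1,x^2)\quad(N\ge1).
\end{equation}
If $x^2\ge1+\frac1{N+1}$, then Lemma \ref{lemma4} and \eqref{Elarge} give $|E_N|\le2(N+2)\rho^{2N+1}$, which suffices. Otherwise, we use \eqref{geom} and \eqref{Edef} to write
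\[
(-1)^N\frac{E_N}{w^{2N+1}}=z-w-\sigma\int_\rho^{+\infty}\frac{w\,\psi(s)}{w^2+s^2}\id s-\sum_{n=0}^{N-1}(-1)^n\frac{B_n}{w^{2n+1}}.
\]
The integral is at most $\frac13$ by Lemma \ref{lemma5}, and $\frac\pi2+\frac13<2$. Hence
\[
|E_N|\le2\rho^{2N+1}\Big(x^{2N+1}+\sum_{j=1}^Nx^{2j}\Big).
\]
Each of these $N+1$ powers is less than $\e$, and is at most $x^2$ if $x\le1$ and $N\ge1$. This proves \eqref{Eall}. Since $0\le I_N\le A_N$, part (ii) follows.

Finally, assume \eqref{criterion} and put $k=2N-1$. One of the factors $|j-b|$, $0\le j<k$, must exceed $\rho$. As $\rho>b$, this means that $s_0:=k-1-b>\rho$. The function $s^{s_0}\e^{-s}$ is at least as large at $s_0+t$ as at $s_0-t$ for $0<t<s_0$. So at least half of its integral comes from $s>\rho$, and Lemma \ref{lemma5} gives
\[
A_{N-1}\ge\frac{\Gamma(k-b)}{8\sqrt b\,|\Gamma(-b)|}=\frac{|(1-a)_k|}{8\sqrt b}>12(N+2)\rho^{2N-1}.
\]
Since $s^2/(1+s^2/w^2)$ increases with $s$,
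\[
I_N\ge\frac{\rho^2A_{N-1}}{1+x^{-2}}>6(N+2)\rho^{2N+1}\min(1,x^2),\qquad I_{N+1}\ge\rho^2I_N.
\]
By \eqref{Eall}, $I_N>|E_N|$ and $I_{N+1}>|E_{N+1}|$. Thus \eqref{Edef} shows that $R_NR_{N+1}<0$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec4}

We use two descriptions of the formal series $\delta(y)=-\sum_{n\ge0}\gamma_ny^{2n+1}=by+\cdots$. First, the substitution $w=\im/y$, $\theta=-\im\delta$ in the formal equation $K=q$ gives
\begin{equation}\label{formal}
\int_0^{\delta(y)}(1+yv)^b\cosh v\id v=\sum_{m\text{ odd}}q_my^m.
\end{equation}
Second, \eqref{series} is the reversion of the expansion of $z+\frac1{2\im}\log(F_+(z)/F_-(z))$. Setting $z=\im\zeta$, we see that $\omega+\delta(1/\omega)$ is the formal inverse of
\begin{equation}\label{Psi}
\Psi(\zeta)=\zeta-\tfrac12\log F(\zeta)+\tfrac12\log F(-\zeta),
\end{equation}
where $F(\zeta)$ stands for $\sum_kq_k\zeta^{-k}$. By Lagrange's formula, $c_n(1-a)$ is the coefficient of $\zeta^{-1}$ in $\Psi^{2n+1}$ (cf.\ \cite[Appendix A]{Nemes2024}). It involves only $q_0,\ldots,q_{2n+1}$.

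\begin{proof}[Proof of Theorem \ref{thm4}(i)]
We have $c_0(-b)<0$. By \eqref{cvalues}, $c_1(-b)=-b(b^2-9b+6)>0$ for $1\le b\le8$. For $8\le b\le13$,
\[
-c_2(-b)/b=b^2\big(b^2-\tfrac{80}3b+160\big)-250b+120\le\tfrac{32}3b^2-250b+120<0.
\]
Let $b>13$ and suppose that all coefficients of $\delta$ are non-negative. The left-hand side of \eqref{formal} is the sum over $j,l\ge0$ of
\[
T_{j,l}=\binom bj\frac{y^j\delta^{j+2l+1}}{(2l)!\,(j+2l+1)}=\bO(y^{2j+2l+1}).
\]
Choose an odd $m$ with $|b-m-\frac12|\le1$. Then $q_m>0$, and all terms that contribute to $y^m$ or $y^{m+2}$ have $\binom bj>0$. As $\delta^2-b^2y^2$ has non-negative coefficients, for $2j+2l+1\le m$ we obtain
\[
[y^{m+2}]T_{j,l+1}\ge\frac{b^2(j+2l+1)}{(2l+1)(2l+2)(j+2l+3)}[y^m]T_{j,l}\ge\frac{b^2}{(m+1)(m+2)}[y^m]T_{j,l}.
\]
Summing over $j$ and $l$ gives
\[
\frac{b^2}{(b+\frac32)(b+\frac52)}\le\frac{q_{m+2}}{q_m}=(b-m)(b-m-1)\le\frac34,
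\]
which is false for $b>13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(ii)]
Here $F$ is a polynomial in $1/\zeta$, so $\delta$ has a positive radius of convergence. From $F'=(1-b/\zeta)F-1$, we get
\[
\Psi'(\zeta)=\frac1{2F(\zeta)}+\frac1{2F(-\zeta)}.
\]
Let $\zeta_0$ be the largest positive zero of $F(-\zeta)$, with $\zeta_0=0$ if there is none. Then $\Psi'>0$ on $(\zeta_0,+\infty)$. The limit $\Psi(\zeta_0^+)$ is $-\infty$ if $\zeta_0>0$, and $0$ otherwise. Thus $\delta(y)=\Psi^{-1}(1/y)-1/y$ continues analytically along the whole positive axis and is bounded there.

If its odd coefficients were eventually positive, or eventually negative, then $\delta$ would be entire by Pringsheim's theorem. It would then be unbounded on the positive axis, a contradiction.
\end{proof}

The last part uses a scaling limit of $F$ near $\zeta=b$ that involves the complementary error function. Limits of this kind are classical for the partial sums of the exponential series \cite{NewmanRivlin1972} and for the incomplete gamma function \cite{Temme1979}. We prove the version that we need.

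\begin{proof}[Proof of Theorem \ref{thm4}(iii)]
Let
\[
G(u)=\int_0^{+\infty}\e^{-ut-t^2/2}\id t=\sqrt{\tfrac\pi2}\,\e^{u^2/2}\operatorname{erfc}(u/\sqrt2).
\]
This entire function has zeros \cite[\S7.13(ii)]{DLMF}. None of them is real, and $G'=uG-1$ equals $-1$ at each. An integration by parts shows that $uG(u)\to1$ as $u\to\infty$ with $\Re(u)$ bounded below. So each right half-plane contains finitely many zeros. Let $u_1,\ldots,u_d$ be those with the largest real part $u_*$. Choose $\eta>0$ so that there are no others in $\Re(u)\ge u_*-\eta$, and put $C_1=|u_*|+\eta+1$.

If the assertion is false, there is a sequence of pairs $(b,M)$ satisfying the hypotheses, with $b\to+\infty$, along which the conclusion fails for constants $C_2\to+\infty$. We may assume that $M/b$ has a limit in $[4,+\infty]$. All limits and order symbols below refer to this sequence.

\emph{Step 1: truncation.} Put $p_k=q_k/b^k$ for $0\le k\le M$ and $p_k=0$ for $k>M$, and let
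\[
P(\zeta)=\sum_{k\ge0}p_ky^k,\qquad y=b/\zeta.
\]
For $k\le\lceil b\rceil$, we have $0<p_k\le\e^{-k(k-1)/(2b)}$. For $\lceil b\rceil\le k\le M$, the sequence $\log|p_k|$ is convex. Together with the hypothesis on $q_M$, this gives $p_k=\bO(\e^{-C_1k/\sqrt b})$ uniformly in $k$. Also, $p_k\to\e^{-t^2/2}$ when $k/\sqrt b\to t$. By dominated convergence,
\begin{equation}\label{inner}
b^{-1/2}P\big(b\e^{u/\sqrt b}\big)\to G(u)\quad\text{locally uniformly in }\Re(u)>-C_1.
\end{equation}

Let $r_b=b\e^{(u_*-\eta)/\sqrt b}$ and $|\zeta|\ge r_b$, so that $p_ky^k=\bO(\e^{-k/\sqrt b})$. For $k\le M-2$,
\[
p_{k+2}-2p_{k+1}+p_k=\Big(\frac{k(k+1)}{b^2}-\frac1b\Big)p_k.
\]
Since $p_0=p_1=1$, and the terms with $k=M-1,M$ contribute $\bO(\e^{-\sqrt b})$, summation gives
\begin{equation}\label{outer}
(1-y)^2P(\zeta)=1-y+\bO(b^{-1/2})\qquad(|\zeta|\ge r_b).
\end{equation}

Thus $|(1-y)P-1|<\frac12$ when $\sqrt b\,|1-y|$ exceeds a suitable constant, and the rest of the region $|\zeta|\ge r_b$ is covered by \eqref{inner}. By Hurwitz's theorem, $P$ has exactly $d$ zeros in this region, and they satisfy
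\[
\zeta_j=b\exp\big((u_j+o(1))/\sqrt b\big),\qquad P'(\zeta_j)\to-1.
\]
Cut the region radially from each $\pm\zeta_j$ to the circle $|\zeta|=r_b$. By \eqref{inner} and \eqref{outer}, the branches of $\log P(\pm\zeta)$ that vanish at infinity have bounded imaginary parts in the cut region, and they are $\bO(\log b)$ on the circle.

From now on, let $\Psi$ be the odd function \eqref{Psi} with $P$ in place of $F$. Fix $x>0$, and take $m=2n+1=M-x\sqrt b+\bO(1)$ and $\lambda=m/b$. Since $m\le M$,
\begin{equation}\label{lagrange}
c_n(1-a)=\frac1{2\pi\im}\oint\Psi(\zeta)^m\id\zeta,
\end{equation}
where the contour is the circle $|\zeta|=r_b$ with a loop around each cut.

\emph{Step 2: the loops.} Write $\zeta=\zeta_j+e_jt$, where $e_j=\zeta_j/|\zeta_j|=1+\bO(b^{-1/2})$. For bounded $t$, we have $P(\zeta)=-t(1+o(1))$ and $P(-\zeta)\to\frac12$. Hence
\[
\Psi(\zeta_j+e_jt)-\Psi(\zeta_j+\tfrac12e_j)\to\phi(t):=t-\tfrac12-\tfrac12\log(2t)
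\]
locally uniformly in $|\arg t|<\pi$. Here $\phi(\frac12)=\phi'(\frac12)=0$ and $\phi''(\frac12)=2$. So $\Psi$ has a critical point at some $t=t_j\to\frac12$. Its critical value is $\omega_j=\zeta_j+\bO(1)$, and
\[
\phi_j(t):=b\log\big(\Psi(\zeta_j+e_jt)/\omega_j\big)\to\phi(t)
\]
locally uniformly.

Let $\mathcal H$ be the polygonal path through $-\infty-\im$, $\frac12-\im$, $\frac12+\im$, $-\infty+\im$. On it, $\Re\phi<0$ except at $t=\frac12$. As the loop, we take $t\in\mathcal H+t_j-\frac12$, stopped where it meets the circle. Along this loop, $t=\bO(\sqrt b)$, and by \eqref{inner} and \eqref{outer}, both $|P(\zeta)/t|$ and $|P(-\zeta)|$ lie between positive constants. Therefore
\[
|\Psi(\zeta)|=|\zeta_j|+\Re(t)-\tfrac12\log|t|+\bO(1),\quad\text{and so}\quad\Re\phi_j(t)\le\tfrac12\Re(t)+\bO(1).
\]
It follows that the loop contributes to \eqref{lagrange} the amount
\[
\frac{e_j\omega_j^m}{2\pi\im}\int\e^{\lambda\phi_j(t)}\id t=\omega_j^m\varkappa(\lambda)(1+o(1)),\qquad
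\varkappa(\lambda)=\frac1{2\pi\im}\int_{\mathcal H}\e^{\lambda\phi(t)}\id t=\frac{(\lambda/(2\e))^{\lambda/2}}{\lambda\,\Gamma(\lambda/2)}>0,
\]
where $\varkappa$ is evaluated by Hankel's formula. Indeed, if $\lambda$ has a finite limit, this is dominated convergence. If $\lambda\to+\infty$, the part of the loop outside a fixed neighbourhood of $t_j$ is exponentially small in $\lambda$. Inside it, $\phi_j(t)=(1+o(1))(t-t_j)^2+\bO(|t-t_j|^3)$. Laplace's method then shows that both integrals are asymptotic to $\im\sqrt{\pi/\lambda}$.

By symmetry, the loop around $-\zeta_j$ contributes the same amount. On the circle, $|\Psi|\le r_b+\bO(\log b)\le|\omega_1|\e^{-\eta/(2\sqrt b)}$. The arcs thus contribute $\bO(b\e^{-\eta\lambda\sqrt b/2}|\omega_1|^m)=o(\varkappa(\lambda)|\omega_1|^m)$. Altogether,
\begin{equation}\label{casymp}
c_n(1-a)=2\varkappa(\lambda)\sum_{j=1}^d\omega_j^m(1+o(1)).
\end{equation}

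\emph{Step 3: oscillation.} Let $W=\max_j|\omega_j|^M$. After passing to a subsequence, which does not depend on $x$, we may assume that $\omega_j^M/W\to v_j$, where not all $v_j$ vanish. Since $\omega_j^m=\omega_j^Mb^{m-M}\e^{-xu_j}(1+o(1))$, formula \eqref{casymp} gives
\[
\frac{\e^{xu_*}c_n(1-a)}{2\varkappa(\lambda)Wb^{m-M}}\to V(x):=\sum_{j=1}^dv_j\e^{-\im x\Im(u_j)}.
\]
The function $V$ is real and bounded, and its frequencies are distinct and non-zero. It has mean zero and positive mean square on $(0,+\infty)$, so it takes both signs there. Choose $x_1,x_2>0$ with $V(x_1)V(x_2)<0$. The corresponding coefficients eventually have opposite signs, which contradicts the choice of the sequence.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

The case $a<1$ is Nemes's theorem. For $1<a\le2$, put $y=\tau/w_0^2$ and $m_n=\int y^n\id\mu$. Letting $w\to w_0^+$ in \eqref{stieltjes}, with monotone convergence on $\tau>0$, we obtain
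\begin{equation}\label{endpoint}
w_0S_N(w_0)=\int\frac{y^N}{1-y}\id\mu,\qquad w_0\big(S_N(w_0)-S_{N+2}(w_0)\big)=m_N+m_{N+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
For $a\ge2$, Theorem \ref{thm4}(i) and \eqref{obstruction} show that $N_0(a)>0$. For $1<a<2$, we have $S_1(w_0)=\frac\pi2b-\frac2\pi$. By Theorem \ref{thm2}(iii), the expansion is enveloping at the orders $0$ and $1$ exactly when $b\le4/\pi^2$.

Assume this inequality. Then $w_0<1$ and $b<0.41$, so \eqref{cvalues} gives
\[
\frac{m_2}{m_0}=\frac{-c_2(-b)}{5bw_0^4}>\frac{120-250b}{5}>1.
\]
For odd $N$, H\"older's inequality yields
\[
\frac{m_{N+1}}{m_0}\ge\Big(\frac{m_2}{m_0}\Big)^{\frac{N+1}2}>1,\qquad\frac{|m_N|}{m_0}\le\Big(\frac{m_{N+1}}{m_0}\Big)^{\frac N{N+1}}<\frac{m_{N+1}}{m_0}.
\]
By \eqref{endpoint}, $0\ge S_1(w_0)>S_3(w_0)>\cdots$. Hence $N_0(a)=0$ by Theorem \ref{thm2}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
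For integers $a\ge2$, apply Theorem \ref{thm4}(ii) and \eqref{obstruction}. For non-integers $a>2$, the condition \eqref{criterion} holds for all large $N$.

Let $1<a<2$. If $\mu$ had compact support, then $\theta(\im s)$ would be purely imaginary for large $s$. The same would hold for $K(\theta(\im s),\im s)=q(\im s)$, contrary to \eqref{Req}. So $\mu$ has mass on $y<-1$. In the first formula of \eqref{endpoint}, the contribution of $y\ge0$ is at most $w_0S_0(w_0)$. Therefore $S_N(w_0)\to-\infty$ through odd $N$, and $N_0(a)<\infty$ by Theorem \ref{thm2}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Let $a$ be large, $\nu=\nu(a)$ and $\beta_k=|q_k|/a^k$. Since $\beta_{k+1}/\beta_k=|k-b|/a$, this sequence first decreases from $\beta_0=1$ and then increases, with $\beta_{k+1}>\e\beta_k$ for $k\ge4a$. For $k=\lambda a$ with $4\le\lambda\le5$, the reflection formula and Stirling's formula give
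\[
\log\beta_k=a\big((\lambda-1)\log(\lambda-1)-\lambda\big)+\log|\sin(\pi a)|+\bO(\log a).
\]
Hence $\nu>\frac92a$ in all cases, and $\nu=2\Lambda a+\bO(\sqrt a)$ if $|\sin(\pi a)|\ge\e^{-\sqrt a}$.

If $k=2N-1\ge\nu/(1-4/\sqrt a)$, then
\[
\beta_k\ge\e^{k-\nu}\ge\e^{4k/\sqrt a}\ge\e^{\sqrt k}(\rho/a)^k\ge100(N+2)\sqrt a\,(\rho/a)^k.
\]
Thus \eqref{criterion} holds, and $2N_0(a)\le\nu(1+\bO(a^{-1/2}))$.

For the reverse inequality, take $M=\lfloor\nu(1-(C_1+2)/\sqrt a)\rfloor\ge4a$. As $\beta_{\nu-1}<1$,
\[
|q_M|/b^M\le\beta_M\e^{M/b}\le\e^{M+1-\nu+M/b}\le\e^{-C_1M/\sqrt b}.
\]
Theorem \ref{thm4}(iii) and \eqref{obstruction} now give $2N_0(a)\ge M-C_2\sqrt b=\nu(1+\bO(a^{-1/2}))$.
\end{proof}

\section{Discussion}\label{sec6}

Together with \cite{Nemes2024}, Theorems \ref{thm2} and \ref{thm3} provide computable error bounds for \eqref{series} for all real $a$. For $a>2$, they leave room for improvement. The constants in Theorem \ref{thm3} are not optimal, we have located $N_0(a)$ only asymptotically, and the constants implied in Theorem \ref{thm1}(iii) have not been made explicit. Complex values of $a$ are not treated.

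There is a reason for avoiding a global phase function. In \cite[\S5]{Nemes2024}, it was asked whether the modulus function $M(a,z)=|f(z)+\im f'(z)|$ is non-zero for all $a>1$ and $z>0$, as numerical experiments seemed to indicate. The answer is negative.

\begin{proposition} There exist $a\in(5,6)$ and $z>0$ such that $M(a,z)=0$.
\end{proposition}

\begin{proof} The function $H=f+\im f'=\int_0^{+\infty}\e^{-t}(z+\im t)^b\id t$ is continuous for $4\le b\le5$ and $z\ge0$, and $z^{-b}H\to1$ uniformly as $z\to+\infty$. Suppose that it has no zero. Then it has a continuous argument that vanishes at $z=+\infty$. At $z=0$, this argument equals $\frac\pi2b+2\pi j$, with an integer $j$ independent of $b$.

For $b=4$, the polynomials $f=z^4-12z^2+24$ and $f'=4z(z^2-6)$ have real, interlacing zeros. The argument at $z=0$ is therefore $2\pi$, so $j=0$. For $b=5$, we have $f=z((z^2-10)^2+20)>0$ for $z>0$. The argument at $z=0$ is then $\frac\pi2$, so $j=-1$. This contradiction shows that $H$ has a zero. It has none with $b=4$, $b=5$ or $z=0$.
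\end{proof}

This reflects the familiar fact that the Taylor polynomials of $\e^\zeta$ first acquire zeros in the right half-plane at degree five.

\appendix

\section{Positivity of the coefficients}\label{appendix}

Let $x=1-a$. The polynomials $t_n(x)$ in the expansion of the phase function in \cite{Nemes2024} are determined by the formal series \eqref{Psi}:
\[
\Psi(\zeta)=\zeta+\sum_{n=0}^\infty\frac{t_n(x)}{2n+1}\frac1{\zeta^{2n+1}}.
\]
The following statement was conjectured in \cite[Appendix A]{Nemes2024}, where it was also observed that the claim for $t_n$ implies the one for $c_n$.

\begin{proposition} The coefficients of $x,x^2,\ldots,x^{2n+1}$ in $t_n(x)$ and in $c_n(x)$ are positive.
\end{proposition}

\begin{proof} Let $A(y)=\sum_{k\ge0}(x)_ky^k$ and $U=yA'/A=\sum_{m\ge1}U_m(x)y^m$. By \eqref{Psi}, $t_n=U_{2n+1}$. The relation $A=1+xyA+y^2A'$ gives $1/A=1-xy-yU$. Differentiating, we find $U=xy+(x+1)yU+y^2U'+yU^2$, that is,
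\[
U_1=x,\qquad U_{m+1}=(x+m+1)U_m+\sum_{j=1}^{m-1}U_jU_{m-j}.
\]
The claim for $t_n$ follows by induction. Since $\Psi(1/y+\delta(y))=1/y$, the series $C(y)=-\delta(y)$ satisfies
\[
C(y)=\sum_{n=0}^\infty\frac{t_n(x)}{2n+1}\Big(\frac{y}{1-yC(y)}\Big)^{2n+1}.
\]
A second induction shows that $c_n-t_n$ has non-negative coefficients.
\end{proof}

The series $1-1/A$ enumerates indecomposable permutations by their number of cycles \cite[\S1]{Cori2009}. The coefficient of $x^k$ in $t_n(x)$ is therefore the number of indecomposable permutations of $2n+2$ letters with $k$ cycles.

\begin{thebibliography}{9}

\bibitem{Akhiezer1965}
N.~I.~Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver \& Boyd, Edinburgh, 1965.

\bibitem{Cori2009}
R.~Cori, Indecomposable permutations, hypermaps and labeled Dyck paths, \emph{J. Combin. Theory Ser. A} \textbf{116} (2009), pp. 1326--1343; arXiv:0812.0440.

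\bibitem{Dunster2025}
T.~M.~Dunster, Uniform asymptotic expansions for generalised trigonometric integrals and their zeros, arXiv:2508.05872 (2025).

\bibitem{Nemes2021}
G.~Nemes, Proofs of two conjectures on the real zeros of the cylinder and Airy functions, \emph{SIAM J. Math. Anal.} \textbf{53} (2021), pp. 4328--4349; arXiv:2010.13069.

\bibitem{Nemes2024}
G.~Nemes, Asymptotic expansions for the generalised trigonometric integral and its zeros, arXiv:2412.19174 (2024).

\bibitem{NewmanRivlin1972}
D.~J.~Newman, T.~J.~Rivlin, The zeros of the partial sums of the exponential function, \emph{J. Approx. Theory} \textbf{5} (1972), pp. 405--412.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}, F.~W.~J.~Olver et al., eds.

\bibitem{Temme1979}
N.~M.~Temme, The asymptotic expansion of the incomplete gamma functions, \emph{SIAM J. Math. Anal.} \textbf{10} (1979), pp. 757--766.

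\end{thebibliography}
\end{document}
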